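\documentclass[prl,showpacs,onecolumn]{revtex4}
\usepackage{amsfonts,amsmath,amssymb}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Phase diffusion of two-component bosons beyond the single-mode
approximation: exact decay laws at every population imbalance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the phase diffusion of an arbitrary coherent spin state
$|\theta_0,\phi_0\rangle$ in two strongly interacting one-dimensional models,
with all modes retained. For one-axis twisting with nearest-neighbor exchange,
we obtain the coherence at finite atom number. We prove that the exchange
produces an exponential tail, and find its rate, frequency and amplitude in
closed form. The case $\theta_0=\pi/2$ confirms a numerical conjecture on
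spin-helix decay. For a condensate of $N$ atoms split into two impenetrable
gases, we prove exponential decay at a rate proportional to
$(1+\cos^2\theta_0)\ln N$. Here imbalance accelerates the diffusion, contrary
to the single-mode law.
\end{abstract}
\pacs{03.75.Mn, 05.30.Jp, 75.10.Pq}
\maketitle

Interactions spread the relative phase of a two-component Bose gas, and its
interference fringes fade accordingly \cite{Wright,Castin}. Within the
single-mode approximation (SMA), the visibility is known for every coherent
spin state (CSS) $|\theta_0,\phi_0\rangle$ of $N=2j$ atoms. It equals
$(1-\sin^2\theta_0\sin^2\chi t)^{j-1/2}$, so the diffusion time is given by
$\chi t_d=1/(\sqrt j\sin\theta_0)$ \cite{Jin,Sinatra}. Reference~\cite{Jin}
leaves open how the many modes of a low-dimensional gas change this law. In
one dimension, Luttinger-liquid theory gives an approximate answer
\cite{Bistritzer,Widera}. The closest exact result is due to Popkov
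\textit{et al.} \cite{Popkov}, who treated the XX chain at $\theta_0=\pi/2$
and inferred an exponential tail numerically. In this paper we solve two
one-dimensional models for all $0<\theta_0<\pi$. The first contains the SMA as
a special case. Its exact solution is Eq.~(\ref{finite}), and its long-time
law is Eqs.~(\ref{main}) and (\ref{rate}). The second is a continuum gas with
contact interactions, whose decay law is Eq.~(\ref{TG}).

We first place one atom on each site of a ring of $N=2j\geq4$ sites, with $j$
an integer, and take ($\hbar=1$)
\begin{equation}
\hat H=\delta\hat J_z+\chi\hat J_z^2+\kappa\hat H_{\rm ex},\qquad
\hat H_{\rm ex}=-\frac12\sum_{x=0}^{N-1}
(\hat\sigma^+_x\hat\sigma^-_{x+1}+{\rm h.c.}).
\label{H}
\end{equation}
Here $\hat\sigma^+=|2\rangle\langle1|$, $\hat J_+=\sum_x\hat\sigma^+_x$ and
$\hat J_z=(\hat n_2-\hat n_1)/2$. The last term is the superexchange of
two-component lattice bosons, tuned so that its Ising part vanishes
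\cite{Duan,Jepsen}. For $\kappa=0$ one recovers the model of Ref.~\cite{Jin}.
Initially every atom is in the state
$\cos(\theta_0/2)|2\rangle+e^{i\phi_0}\sin(\theta_0/2)|1\rangle$, and the
visibility is $g(t)=|\langle\hat J_+\rangle|/(j\sin\theta_0)$. We write
\begin{equation}
\tau=\kappa t\geq0,\quad T=2\tau,\quad c=\cos\theta_0,\quad
w=\frac{1-c}{1+c},\quad \lambda=\frac{1-c^2}{4},\quad b=\frac{2c}{1+c^2}.
\end{equation}
Let $|\Omega_n\rangle$ be the unnormalized sum of all configurations with $n$
atoms in $|1\rangle$. Since $\hat J_z$ commutes with $\hat H_{\rm ex}$,
\begin{equation}
\langle\hat J_+\rangle=j\sin\theta_0\,e^{i[\phi_0+\delta t+(N-1)\chi t]}\,
\frac{Z(we^{-2i\chi t})}{(1+w)^{N-1}},\qquad
Z(w)=\sum_{n=0}^{N-1}Z_nw^n,
\label{Jplus}
\end{equation}
where $Z_n=\langle\Omega_n|e^{i\tau\hat H_{\rm ex}}\hat\sigma_0^+
e^{-i\tau\hat H_{\rm ex}}|\Omega_{n+1}\rangle$. At $\tau=0$ we have
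$Z_n=\binom{N-1}{n}$.

To evaluate $Z_n$, we expand in the eigenfunctions
$N^{-n/2}\det(e^{ik_ax_{a'}})$ of $\hat H_{\rm ex}$, where
$x_1<\dots<x_n$. They have $e^{iNk_a}=(-1)^{n-1}$ and energy
$-\sum_a\cos k_a$ \cite{LSM}. By de Bruijn's formula \cite{Bruijn}, the sum of
the determinant over all configurations is the Pfaffian of
$\sum_{x,x'}\sgn(x'-x)e^{ik_ax+ik_{a'}x'}$, bordered for odd $n$ by the column
$\sum_xe^{ik_ax}$. For nonzero momenta, this entry is $iN\cot(k_{a'}/2)$ if
$k_a+k_{a'}\equiv0$ and vanishes otherwise. Hence $Z_{2p}$ involves only bras
with momenta $(\pm k_1,\dots,\pm k_p)$ and kets with momenta
$(0,\pm q_1,\dots,\pm q_p)$. The product of their overlaps is proportional to
$\prod_a\cot(k_a/2)\cot(q_a/2)$.

By the Cauchy--Binet formula, the matrix element of $\hat\sigma_0^+$ is
proportional to a determinant with one row of ones and remaining entries
$2e^{ik}/(e^{ik}-e^{iq})$. Set $u_a=\cos k_a$ and $v_a=\cos q_a$. Up to a
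constant, Cauchy's product formula evaluates this determinant as
$\det^2[1/(u_a-v_{a'})]\prod_a\sin k_a\sin q_a\,(1-v_a)/(1-u_a)$. Therefore
\begin{equation}
Z_{2p}=C_p\,e^{i\tau}\sum_{\{k\},\{q\}}
{\det}^2\Big[\frac1{u_a-v_{a'}}\Big]
\prod_{a=1}^p\frac{(1+u_a)(1-v_a^2)}{1-u_a}\,e^{iT(v_a-u_a)},
\label{pairs}
\end{equation}
where $C_p$ depends only on $p$ and $N$. The $k_a$ are odd and the $q_a$ even
multiples of $\pi/N$ in $(0,\pi)$.

This sum can be carried out. Let $A_\pm$ be the tridiagonal $j\times j$ matrix
with off-diagonal entries $\frac12$ and diagonal
$(\frac12,0,\dots,0,\mp\frac12)$. With $e_1$ the first unit vector, put
\begin{equation}
B_\pm=A_\pm-|e_1\rangle\langle e_1|,\qquad
D_\pm=1-A_\pm+w^2(1+B_\pm).
\end{equation}
The eigenvectors of $A_+$ and $B_+$ are $\cos k(x-\frac12)$ and
$\sin q(x-\frac12)$, with eigenvalues $u$ and $v$. There is one extra
eigenvector, $q=\pi$, which $1+B_+$ annihilates. The normalized eigenvectors
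have squared first components $(1+u)/j$ and $(1-v)/j$. Taking a matrix element
of $A_+-B_+$ then gives $\langle k|q\rangle^2=(1+u)(1-v)/[j(u-v)]^2$.
Expanding in minors, we see that Eq.~(\ref{pairs}) is a $\tau$-independent
multiple of the coefficient of $w^{2p}$ in
\[
e^{i\tau}\det[1+w^2(1-A_+)^{-1}e^{-iTA_+}e^{iTB_+}(1+B_+)].
\]
We fix the multiple at $\tau=0$. The three-term recursion gives
$\frac12[(1+w)^{2l}+(1-w)^{2l}]$ for the leading minors of $2D_+$ of order
$l<j$, and its last step gives $\det(2D_+)=(1+w)^{N-1}+(1-w)^{N-1}$. The
coefficient is thus $\binom{N-1}{2p}$, and the multiple is one.

For odd $n$ we interchange the two internal states, which gives
$Z_n=\overline{Z_{N-1-n}}$. Conjugation by ${\rm diag}[(-1)^x]$ maps
$(A_+,B_+)$ to $(-B_-,-A_-)$, and $\tr A_+=0$, $\tr A_-=1$. The odd part of
$Z$ therefore takes the same form as the even part, and we obtain the exact
solution
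\begin{equation}
\begin{split}
Z(w)&=\frac12\sum_\pm\big[(1+w)^{N-1}\pm(1-w)^{N-1}\big]F_\pm,\\
F_\pm&=e^{i\tau}\det\big[1+w^2(e^{-iTA_\pm}e^{iTB_\pm}-1)
(1+B_\pm)D_\pm^{-1}\big].
\end{split}
\label{finite}
\end{equation}
It holds for complex $w$, by continuity where $D_\pm$ is singular. At
$\kappa=0$ we have $F_\pm=1$, and Eq.~(\ref{Jplus}) becomes the exact result
of Ref.~\cite{Jin}.

We now let $N\to\infty$, and denote by $A,B,D$ the semi-infinite matrices. The
operators
\begin{equation}
e^{-iTA_\pm}e^{iTB_\pm}-1
=-i\int_0^Te^{-isA_\pm}|e_1\rangle\langle e_1|e^{isB_\pm}ds
\label{Duhamel}
\end{equation}
converge in trace norm. For $\re w^2>0$, the Hermitian part of $D_\pm$ is at
least $\min(1,\re w^2)$, so $D_\pm^{-1}$ and its adjoint converge strongly.
Hence $F_+$ and $F_-$ have a common limit $F(\tau)$, locally uniformly in $w$.
With $\kappa$, $t$ and $j\chi^2$ held fixed, this gives
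\begin{equation}
g(t)\to\exp(-j\chi^2t^2\sin^2\theta_0)\,|F(\kappa t)|.
\label{factor}
\end{equation}
The first factor is the SMA result, and $F$ contains the effect of all other
modes.

The main step is to turn $F$ into a scalar Wiener--Hopf determinant in the
time variable. By Eq.~(\ref{Duhamel}) and $\det(1+XY)=\det(1+YX)$, we have
$F=e^{i\tau}\det(1+K)$ on $L^2(0,T)$, where
\[
K(s,s')=-i\langle e_1|e^{isB}Re^{-is'A}|e_1\rangle,\qquad
R=w^2(1+B)D^{-1}.
\]
Introduce the Volterra operators $Lf(s)=i\int_0^sf$ and $Uf(s)=-i\int_s^Tf$.
The operator $L^l(U-L)U^n$ has the kernel $-i(is)^l(-is')^n/(l!\,n!)$.
Comparing power series shows that $1+K$ is obtained from
\[
1+(u'-u)Q,\qquad Q=\langle e_1|(u'-B)^{-1}R(u-A)^{-1}|e_1\rangle,
\]
by substituting $1/u'\to L$ and $1/u\to U$, with every $L$ placed to the left.
The series converge because $L$ and $U$ have spectral radius zero. For $f(u)$
analytic at infinity, we write $f_L$ and $f_U$ for the two substitutions.

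To compute $Q$, set $u=(z+1/z)/2$ with $|z|<1$, $y=(1+z)/(1-z)$, and
$|z\rangle=(1,z,z^2,\dots)$. Primed variables are related in the same way.
Direct multiplication, without complex conjugation, gives
\begin{gather*}
(u-A)^{-1}|e_1\rangle=(y-1)|z\rangle,\qquad
(u-B)^{-1}|e_1\rangle=\frac{y-1}{y}|z\rangle,\qquad
\langle z'|(1+B)|z\rangle=\frac{yy'}{y+y'},\\
D|z\rangle=(1-u)(1-w^2y^2)|z\rangle+\frac{1-w^2y}{y-1}|e_1\rangle,\qquad
D|c\rangle=w|e_1\rangle.
\end{gather*}
The last two relations determine $D^{-1}|z\rangle$, so that
\[
Q=\frac{w^2(y'-1)}{(1-u)(1-w^2y^2)}
\left[\frac{y(y-1)}{y+y'}-\frac{1-w^2y}{w(1+wy')}\right].
\]
Inserting $u=(y^2+1)/(y^2-1)$ and its primed version, we find
\[
1+(u'-u)Q=\beta(u')\,[u-c-\lambda(z+z')]\,\alpha(u),\qquad
\alpha=\frac{2z}{(1-z)(1-cz)},\quad \beta=\frac{1-z}{1-cz}.
\]
The power series of $z$ shows that $\Sigma=z_L+z_U$ has the Bessel kernel
$iJ_1(x)/|x|$, where $x=s-s'$. Thus
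\begin{equation}
1+K=\beta_L\,\big\{1+(b-c-\lambda\Sigma)[(u-b)^{-1}]_U\big\}\,
[(u-b)\alpha]_U.
\label{three}
\end{equation}

The middle factor is a convolution up to a rank-one term. To see this, define
\begin{equation}
h(x)=-\lambda\int_0^\infty\frac{J_1(x+r)}{x+r}e^{-ibr}dr\quad(x>0),\qquad
h(-x)=\overline{h(x)}.
\end{equation}
Since $|b|<1$, the integrand oscillates and $h=O(|x|^{-3/2})$. Also
$h(0^+)=\lambda(ib-\sqrt{1-b^2})$ and $2\lambda b=b-c$. It follows that
\begin{equation}
(-i\partial_x-b)h=(b-c)\delta(x)-i\lambda J_1(x)/|x|.
\label{ode}
\end{equation}
The kernel of $[(u-b)^{-1}]_U$ is $-ie^{ib(s-s')}$ for $s<s'$ and zero
otherwise. Integrating Eq.~(\ref{ode}) against it gives
$h(s-s')-h(s)e^{-ibs'}$. The middle factor is therefore
$W_T-|h\rangle\langle\epsilon|$, where $\epsilon(s)=e^{ibs}$ on $(0,T)$ and
$W_T$ has the kernel $\delta(s-s')+h(s-s')$.

We use the convention $\tilde f(u)=\int f(x)e^{-iux}dx$. The transform of
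$iJ_1(x)/|x|$ is $2\re z$, so Eq.~(\ref{ode}) gives the symbol of $W_T$:
\begin{equation}
\psi(u)=1+\tilde h=\frac{u-c-2\lambda\re z}{u-b}
=\frac{1+c^2}{2}\times
\begin{cases}1,&|u|\leq1,\\ 1+\sqrt{1-\xi^{-2}},&|u|>1,\end{cases}
\qquad \xi=\frac{u-b}{1-bu}.
\label{psi}
\end{equation}
In particular $\frac12\leq W_T\leq2$.

The kernels of the factors in Eq.~(\ref{three}) jump on the diagonal. We
therefore use $\Det(1+X)=\det_2(1+X)\exp\int_0^TX(s,s)ds$, where $\det_2$ is
the Hilbert--Carleman determinant \cite{Simon} and $X(s,s)$ is the mean of the
two one-sided limits. This equals the Fredholm determinant for trace-class
$X$. It is multiplicative, because
$\det_2[(1+X)(1+Y)]=\det_2(1+X)\det_2(1+Y)e^{-\tr XY}$. For
$f=1+f_1/u+\cdots$, one has $\Det f_L=e^{if_1\tau}$ and
$\Det f_U=e^{-if_1\tau}$. The outer factors in Eq.~(\ref{three}) have
$f_1=(c-1)/2$ and $f_1=(1+c)/2-b$, respectively. Hence, at all times,
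\begin{equation}
F(\tau)=e^{ib\tau}\,\Det W_T\;
\big[1-\langle\epsilon|W_T^{-1}|h\rangle\big].
\label{WH}
\end{equation}

The long-time behavior of $\Det W_T$ follows from the factorization argument
behind the Borodin--Okounkov identity \cite{BO}. The function
$\ln\psi=\tilde\ell$ is analytic at infinity and smooth except for square-root
edges at $u=\pm1$. So $\ell$ is continuous apart from a jump at zero, and
$|\ell(x)|\leq C(1+|x|)^{-3/2}$. Kernels with this decay, together with
$\delta(x)$, form a Banach algebra under convolution. Define
\[
\omega(u)=\exp\Big[-\int_0^\infty\ell(x)e^{-iux}dx\Big]=1-\tilde\gamma(u),
\qquad \omega/\bar\omega=1+\tilde\zeta.
\]
Then $\gamma$ and $\zeta$ lie in this algebra, $\gamma$ vanishes for $x<0$,
$\gamma(0^+)=\ell(0^+)$, and $\psi=|\omega|^{-2}$.

Let $W(f)$ be the convolution on $L^2(0,\infty)$ with symbol $f$. Let $\Pi$
project onto $(0,T)$, and put $\Pi'=1-\Pi$. The operator
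\[
M=W(\omega)W(\psi)W(\bar\omega)
=W(\omega)W(1/\bar\omega)W(1/\omega)W(\bar\omega)
\]
is a multiplicative commutator. The Helton--Howe--Pincus formula states that
$\det(e^Xe^Ye^{-X}e^{-Y})=e^{\tr[X,Y]}$ when $[X,Y]$ is trace class
\cite{HH}. It gives
\[
\det M=e^I,\qquad I=\int_0^\infty x|\ell(x)|^2dx.
\]
Moreover, $M^{-1}=W(\omega/\bar\omega)W(\bar\omega/\omega)
=1-\mathsf H\mathsf H^\dagger$, where $\mathsf H$ has the kernel
$\zeta(s+s')$. Since $W(\omega)$ is triangular,
$\Pi M\Pi=[\Pi W(\omega)\Pi]\,W_T\,[\Pi W(\bar\omega)\Pi]$. Jacobi's identity
$\det(\Pi M\Pi)=\det M\det(\Pi'M^{-1}\Pi')$, with the minors taken on the
ranges of the projectors, now yields
\begin{equation}
\Det W_T=e^{I-\Gamma\tau}\det(1-\Pi'\mathsf H\mathsf H^\dagger\Pi')
=e^{I-\Gamma\tau}[1+O(1/\tau)].
\label{AK}
\end{equation}
Here $\Gamma=-2\re\ell(0^+)$, and we used
$\tr\Pi'\mathsf H\mathsf H^\dagger\Pi'
=\int_T^\infty(x-T)|\zeta|^2dx=O(1/T)$.

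It remains to estimate the bracket in Eq.~(\ref{WH}). The kernel of
$\psi\omega=1/\bar\omega$ vanishes for $x>0$, which means that
$W(\psi)\gamma=h$ there. Thus
\[
W_T^{-1}\Pi h=\Pi\gamma+W_T^{-1}r,\qquad r=\Pi W(\psi)\Pi'\gamma,\qquad
\|r\|\leq2\|\Pi'\gamma\|=O(1/T).
\]
Extend $\epsilon$ by zero. Since $|\tilde\epsilon|\leq2/|u-b|$ and $\psi$ is
constant near $b$, Plancherel's theorem gives
$W(\psi)\epsilon=\psi(b)\epsilon+\eta$ with $\|\eta\|$ bounded uniformly in
$T$. Consequently
\[
\psi(b)\langle\epsilon|W_T^{-1}r\rangle
=\langle\eta|\Pi'\gamma\rangle-\langle\Pi\eta|W_T^{-1}r\rangle=O(1/T).
\]
The function $\omega$ is smooth near $b$. A smooth cutoff around $b$ then
shows that the kernel of $[\omega(u)-\omega(b)]/(u-b)$ lies in our algebra.
In other words, $\int_T^\infty\gamma e^{-ibx}dx=O(T^{-3/2})$. The bracket is
therefore $\omega(b)+O(1/T)$, and
\begin{equation}
F(\tau)=\omega(b)\,e^{I}\,e^{(ib-\Gamma)\tau}[1+O(1/\tau)],\qquad
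|\omega(b)|^2=\frac{2}{1+c^2}.
\label{Fasym}
\end{equation}

Both constants can be evaluated. Fourier inversion gives
$\Gamma=-\pi^{-1}\mathrm P\!\int\ln\psi\,du$, where P denotes the principal
value. We integrate by parts, substitute $u-b=(1-b^2)\xi/(1+b\xi)$, and
combine $\xi$ with $-\xi$:
\[
\Gamma=\frac{2(1-b^2)}{\pi}\,\mathrm P\!\int_1^\infty
\Big(\frac{\xi}{\sqrt{\xi^2-1}}-1\Big)\frac{d\xi}{1-b^2\xi^2}
=\frac2\pi(1-b^2)\frac{\artanh b}{b}.
\]
For $b\neq0$, the first term in parentheses integrates to zero, as one sees in
the variable $\sqrt{\xi^2-1}$. For $b=0$, the whole integral is one.

Next, Plancherel's theorem gives
\[
I=\frac1{8\pi^2}\iint
\Big[\frac{\ln\psi(u)-\ln\psi(u')}{u-u'}\Big]^2du\,du'.
\]
This integral is invariant under M\"obius maps and under multiplication of
$\psi$ by a constant. By Eq.~(\ref{psi}), $I$ is thus independent of
$\theta_0$, and we may set $b=0$. Then $\psi\,|1+z^2|=\min(1,|u|)$. So
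$\ln\psi$ is the real part of the boundary value of $\Phi=G-\ln(1+z^2)$ from
the upper half-plane, where
\[
G(u)=\frac1{i\pi}\int_{-1}^1\frac{\ln|v|}{v-u}dv,\qquad
G(u)=-\frac{2i}\pi\sum_{n\ \rm odd}\frac{u^{-n}}{n^2}\quad(|u|>1).
\]
In terms of the harmonic conjugate, $I=-(4\pi)^{-1}\int(\ln\psi)'\im\Phi\,du$.
This becomes
\[
I=-\frac1{2\pi}\int_1^\infty
\Big(\frac1{\sqrt{u^2-1}}-\frac1u\Big)\im G\,du
=\frac{\ln2}{4}-\frac{7\zeta_{\rm R}(3)}{8\pi^2},
\]
where $\zeta_{\rm R}$ is Riemann's zeta function. The second term comes from
the series for $G$. For the first, Cauchy's theorem applied to
$G/\sqrt{u^2-1}$ in the upper half-plane gives
$2\int_1^\infty\im G\,du/\sqrt{u^2-1}
=\int_{-1}^1\ln|u|\,du/\sqrt{1-u^2}=-\pi\ln2$.

We have thus proved that, for each $0<\theta_0<\pi$ and $\kappa t\to\infty$,
\begin{equation}
|F(\kappa t)|=
\frac{2^{3/4}\,e^{-7\zeta_{\rm R}(3)/(8\pi^2)}}{\sqrt{1+\cos^2\theta_0}}\;
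e^{-t/t_d}\,\Big[1+O\Big(\frac1{\kappa t}\Big)\Big],
\label{main}
\end{equation}
with the diffusion time
\begin{equation}
\frac1{\kappa t_d}=\Gamma=\frac2\pi\,
\frac{\sin^4\theta_0\,\ln\cot(\theta_0/2)}
{\cos\theta_0\,(1+\cos^2\theta_0)}.
\label{rate}
\end{equation}
For $\chi=0$, Eq.~(\ref{main}) is the visibility itself. The rate is largest
at $\theta_0=\pi/2$, where $\Gamma=2/\pi$. Near the pole it behaves as
$\pi^{-1}\theta_0^4\ln(2/\theta_0)$, whereas the SMA rate is linear in
$\theta_0$. Equation~(\ref{Fasym}) also shows that the exchange shifts the
late-time fringe frequency by $2\kappa\cos\theta_0/(1+\cos^2\theta_0)$.

We turn to the continuum gas. Take $N$ atoms of mass $m$ on a ring of length
$\Lambda$, with density $\rho=N/\Lambda$. All of them start in the constant
orbital and in the same internal state as before, which is the initial state
of Ref.~\cite{Jin}. For $t>0$, atoms of the same component have infinite
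contact repulsion \cite{Girardeau}, and the two components do not interact.
This describes a sudden splitting into two tight waveguides.

Each component keeps zero total momentum, so only its zero-momentum
annihilator $\hat a$ contributes to $\langle\hat J_+\rangle$. Let
$\sqrt{n+1}\,f_n$ be the matrix element of $\hat a(t)$ between the normalized
constant wave functions of $n$ and $n+1$ atoms. Then $|f_n|\leq1$, and
\begin{equation}
g(t)=\Big|\sum_{n=0}^{N-1}\binom{N-1}{n}\nu^n(1-\nu)^{N-1-n}
f_n\bar f_{N-1-n}\Big|,\qquad \nu=\sin^2\frac{\theta_0}{2}.
\label{binom}
\end{equation}

The $f_n$ follow from Eq.~(\ref{finite}). We treat the number $2j$ of lattice
sites as an auxiliary parameter, and send it to infinity with
$\tau=j^2\sigma$ and $\sigma=4t/(m\Lambda^2)$. The continuum eigenfunctions
are the same determinants as above. Their overlaps and matrix elements are
limits of Riemann sums, and their energies are limits of the lattice energies
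measured from the band bottom. Since the states are normalized and
$\|\hat a\|\leq\sqrt{n+1}$ on $n+1$ atoms, we get
$f_n=\lim e^{-i\tau}n!\,Z_n/(2j)^n$.

Now set $w=\mu/(2j)$. The even and odd parts of $\sum_nf_n\mu^n/n!$ become
\begin{equation}
E_+=\cosh\mu\,\det(1+X),\quad E_-=\sinh\mu\,\det(1+X),\quad
X=\frac{\mu^2}{\mathsf A+\mu^2}(S-1),\quad
S=e^{i\sigma\mathsf A}e^{-i\sigma\mathsf B}.
\label{E}
\end{equation}
Here $\mathsf A$ and $\mathsf B$ equal $-\partial_x^2$ on $(0,1)$, with
eigenfunctions $\cos kx$ and $\sin qx$. At $x=1$, both obey a Dirichlet
condition for $E_+$ and a Neumann condition for $E_-$. To justify the limit,
write $1-A_\pm+w^2e^{-iTA_\pm}e^{iTB_\pm}(1+B_\pm)$ in the eigenbasis of
$A_\pm$. Divide each row by its eigenvalue of $1-A_\pm$, or by $2w^2$ for the
zero mode. Each entry then converges, and row $k>0$ differs from the identity
by a vector of norm $O(k^{-2})$, uniformly in $j$. Hadamard's inequality thus
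gives dominated convergence of the expansion in principal minors.

For large $N$ we need only the diagonal of $S$. For $k>0$, the overlap of the
normalized eigenfunctions is $(q-k)^{-1}+(q+k)^{-1}$, whence
\[
S_{kk}-1=\sum_{q\in k+\pi(\mathbb Z+1/2)}
\big[e^{i\sigma(k^2-q^2)}-1\big]
\Big[\frac1{(q-k)^2}+\frac1{q^2-k^2}\Big].
\]
For $k=0$ the last fraction is absent. Put $d=q-k$, so that
$k^2-q^2=-2kd-d^2$. We drop the last fraction and the term $d^2$ in the phase.
Each step costs at most $2\sum_d\min(\sigma,2/d^2)=O(\sqrt\sigma)$, uniformly
in $k$. What remains is the Fourier series of a triangular wave,
$\sum_d(\cos xd-1)/d^2=-|x|$ for $|x|\leq2$. Hence
\begin{equation}
S_{kk}=1-2\sigma k+O(\sqrt\sigma)\qquad(\sigma k\leq1),
\label{Skk}
\end{equation}
while $|S_{kk}|\leq1$ for all $k$.

Let $N\to\infty$ with $\sigma N^2\ln N$ fixed. Take $|\mu|=n\leq N$, with
$n/N$ bounded away from zero. If $\re\mu^2\geq0$, then
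$|k^2+\mu^2|\geq(k^2+n^2)/\sqrt2$. The values of $k$ are spaced by $\pi$, so
Eq.~(\ref{Skk}) gives
\begin{align*}
\tr X&=-\frac2\pi\sigma\mu^2\ln\frac1{\sigma n}+O(n\sqrt\sigma+n^2\sigma)
=-\frac2\pi\sigma\mu^2\ln N+o(1),\\
\tr XX^\dagger&=2\sum_k\Big|\frac{\mu^2}{k^2+\mu^2}\Big|^2\re(1-S_{kk})
=O(n\sqrt\sigma+n^2\sigma)=o(1).
\end{align*}
Thus $\det(1+X)=\exp(-2\sigma\mu^2\ln N/\pi)+o(1)$, uniformly on these arcs.

If $\re\mu^2<0$, we absorb the factors $1+\mu^2/k^2$ of $\cosh\mu$ or
$\sinh\mu$ into the rows of Eq.~(\ref{E}). Row $k>0$ then has squared norm
\[
1+n^4/k^4+2\re(\mu^2S_{kk})/k^2\leq(1+n^2/k^2)^2,
\]
and row $k=0$ has norm one. For $n\leq k\leq2n$ we have $S_{kk}=1+o(1)$, and
the bound improves by a factor $0.7$. Hadamard's inequality gives
$|E_\pm|\leq e^{(1-\varepsilon)n}$ on these arcs, for some fixed
$\varepsilon>0$.

We extract $f_n$ by Cauchy's formula on the circle $\mu=ne^{i\varphi}$. By
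parity and the last bound, only $|\varphi|\leq\pi/4$ matters:
\[
f_n=\frac{n!}{2\pi n^n}\int_{-\pi/4}^{\pi/4}
e^{ne^{i\varphi}-in\varphi}\det(1+X)\,d\varphi+o(1).
\]
By Stirling's formula, the weight multiplying $\det(1+X)$ has bounded $L^1$
norm and concentrates at $\varphi=0$, and its integral tends to one. So
$f_n=\exp(-2\sigma n^2\ln N/\pi)+o(1)$, uniformly in the stated range of $n$.
The binomial distribution in Eq.~(\ref{binom}) concentrates at $n=\nu N$, and
$\nu^2+(1-\nu)^2=(1+\cos^2\theta_0)/2$. For $N\to\infty$ at fixed $t/t_d$, we
conclude that
\begin{equation}
g(t)\to e^{-t/t_d},\qquad
t_d=\frac{\pi m}{4\rho^2\,(1+\cos^2\theta_0)\,\ln N}.
\label{TG}
\end{equation}
Each component dephases at a rate proportional to the square of its own
density. The balanced state therefore lives longest, and strong imbalance
halves the diffusion time.

Finally, we compare these results with earlier work. At $\theta_0=\pi/2$ and
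$|\kappa|=4$, Eq.~(\ref{main}) reads $1.51178\ldots e^{-8t/\pi}$. This proves
the law found numerically in Ref.~\cite{Popkov}, whose fitted amplitude was
$1.5117$. The value $7.64483\times10^{-56}$ reported there at $t=50$ is close
to our leading term, $7.6454\times10^{-56}$. That paper also relates a helix
of wave number $q$ to the uniform state through $t\to t\cos q$. Its argument
needs only that the conserved spin current annihilate the uniform state. This
holds for every $\theta_0$, because the momenta in $|\Omega_n\rangle$ are
paired. Our law thus covers helices of any polar angle as well.

A different Fredholm determinant, in momentum space, is known for the order
parameter of the XY chain \cite{Granet}. The rate (\ref{rate}) can also be
written as $-\pi^{-1}\int_{-1}^1\ln|\xi|\,du$, which is what one would guess
by transferring the Ising-chain formula of Ref.~\cite{CEF}. For a single
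impenetrable gas, the paired overlaps and the one-body density matrix after
the same quench are known \cite{DeNardis}. To our knowledge, the
representation (\ref{WH}), the proof of Eq.~(\ref{main}) with its amplitude,
and the law (\ref{TG}) are new.

In summary, we have determined the phase diffusion of an arbitrary CSS in two
multimode models. The number variance is $(j/2)\sin^2\theta_0$ in both, just
as in the SMA, yet the rates depend on $\theta_0$ very differently. Imbalance
protects the coherence much more strongly on the lattice
[Eq.~(\ref{rate})] than in the SMA, and it shortens the coherence time of the
split gas [Eq.~(\ref{TG})]. The variance alone therefore does not set the
diffusion time in one dimension. Our proofs use free-fermion eigenstates, and
do not cover a nonzero Ising exchange or a finite contact repulsion.

\end{document}
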